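\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\SD}{\mathcal D}
\newcommand{\SE}{\mathcal E}
\newcommand{\SP}{\mathcal P}
\newcommand{\SM}{\mathcal M_{t,v,r}(n,m)}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Even partitions of Bedford--McMullen carpets]
{A short proof of the Lipschitz classification of Bedford--McMullen
carpets with uniform fibers and vacant rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zhang classified, up to Lipschitz equivalence, the totally
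disconnected Bedford--McMullen carpets with a given expanding matrix
that have a vacant row and uniform horizontal fibers. We give a short
proof of both directions of their theorem. It rests on an explicit
partition of the carpet, made at one scale at a time, into well
separated pieces of equal measure.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Fix integers $n>m\geq2$ and a digit set
$\SD\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$ with $N=\#\SD>1$.
Write a sequence $\omega=((x_i,y_i))_{i\geq1}\in\SD^\infty$ as
$(\bx,\by)$, and put
\[
\pi(\omega)=\Big(\sum_{i\geq1}x_in^{-i},\ \sum_{i\geq1}y_im^{-i}\Big).
\]
The compact set $E=K(n,m,\SD)=\pi(\SD^\infty)$ is a
\emph{Bedford--McMullen carpet}. Let $\SD_j=\{i;\ (i,j)\in\SD\}$. The
numbers $a_j=\#\SD_j$, $0\leq j<m$, form the \emph{distribution
sequence} of $E$. Row $j$ is \emph{vacant} if $a_j=0$, and $E$ has
\emph{uniform horizontal fibers} if the non-zero $a_j$ are equal. We
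write $X\sim Y$ when the metric spaces $X$ and $Y$ are \emph{Lipschitz
equivalent}, that is, when some bijection between them is Lipschitz and
has a Lipschitz inverse.

The Lipschitz classification of Cantor sets goes back to Cooper and
Pignataro \cite{CP} and Falconer and Marsh \cite{FM}; self-similar sets
whose pieces may touch were treated in \cite{RRX,XX}. For totally
disconnected carpets, Li, Li and Miao \cite{LLM} found a sufficient
condition for equivalence under a vertical separation hypothesis.
Invariants of carpets were obtained by Miao, Xi and Xiong \cite{MXX},
by Rao, Yang and Zhang \cite{RYZ}, and later by Rao, Xu and Zhang
\cite{RXZ}.

Yang and Zhang \cite{YZ} settled the problem for the class $\SM$ of
totally disconnected carpets with a vacant row and uniform horizontal
fibers. The purpose of this note is to give simpler proofs of their
three theorems. To state them, let $s$ be the number of non-vacant rows,
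and set
\[
\sigma=\frac{\log m}{\log n},\qquad
\ell(k)=\lfloor k/\sigma\rfloor,\qquad
n_k=Ns^{\ell(k)-\ell(k-1)-1}.
\]
Let $\Omega=\prod_{k\geq1}\{0,\dots,n_k-1\}$. For $0<\xi<1$, the metric
$d_\xi$ puts two sequences at distance $\xi^j$ if their longest common
prefix has length $j$.

\begin{theorem}[\cite{YZ}]\label{thm:model}
Every $E\in\SM$ satisfies $E\sim(\Omega,d_{1/n})$. If $\sigma=p/q$ with
positive integers $p,q$, then also
$E\sim(\{0,\dots,N^*-1\}^\infty,d_{1/n^p})$, where $N^*=N^ps^{q-p}$.
\end{theorem}

\begin{theorem}[\cite{YZ}]\label{thm:class}
Suppose that $E,F\in\SM$.

\emph{(i)} For rational $\sigma$, we have $E\sim F$ exactly when
$\dim_HE=\dim_HF$.

\emph{(ii)} For irrational $\sigma$, we have $E\sim F$ exactly when the
distribution sequences of $E$ and $F$ agree up to order.
\end{theorem}

The third theorem uses the following metric on $\SD^\infty$:
\[
\lambda((\bx,\by),(\bx',\by'))
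=\max\{d_{1/n}(\bx,\bx'),\,d_{1/m}(\by,\by')\}.
\]

\begin{theorem}[\cite{YZ}]\label{thm:symbol}
Every $E=K(n,m,\SD)\in\SM$ satisfies $E\sim(\SD^\infty,\lambda)$.
\end{theorem}

The proof in \cite{YZ}, the only one we know of, works with the tree of
connected components of the approximations to $E$. The size of these
components is bounded by results of \cite{MXX,RYZ}. Their measures are
unequal, so the tree is compared with a homogeneous one by a bundle map,
which is built inductively by a coin-changing argument. The necessity in
Theorem \ref{thm:class}(ii) is quoted from \cite{RYZ}, where it is
derived, for a larger class, from a measure preserving theorem and a
number-theoretic argument.

We instead cut $E$ into pieces of \emph{exactly equal} measure, of
diameter $O(n^{-k})$, which are at least a constant times $n^{-k}$ apart.
Such partitions are automatically nested along a progression of scales,
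so each scale can be handled alone. At one scale the pieces are given by
two cyclic cuts and one exchange, formula \eqref{eq:exchange}. This
replaces the components, the bundle maps and the coin-changing
induction. The same partitions yield the necessity in a few lines. The
only result on carpets that we quote is the formula
$\dim_HE=\log_m\sum_ja_j^\sigma$ of Bedford \cite{Bed} and McMullen
\cite{McM}.

\begin{remark}
Several ideas below are borrowed. Cutting along a gap and joining the
leftover ends is the mechanism of the Coin Lemma of \cite{YZ}, itself
motivated by \cite{XX}. There it is applied to the corner squares of a
component, and here to every square. Lemma \ref{lem:match} is the usual
matching of nested partitions; compare \cite[Theorem 3.1]{YZ}, credited
there to Jiang, Wang and Xi. The nesting property \eqref{eq:nest} is a
form of \cite[Lemma 3.2]{FM}. Lemma \ref{lem:rigid} is a shortened form
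of the maximal density argument of \cite{CP,XR}, which is explained in
\cite{RRW}; see \cite{RYZ,HL} for carpets and Moran sets.
\end{remark}

Section 2 groups the approximate squares into blocks of bounded size.
Section 3 introduces even partitions, and Section 4 constructs them for
carpets. Theorems \ref{thm:model} and \ref{thm:class} are deduced in
Section 5, and Theorem \ref{thm:symbol} in Section 6.

\section{\textbf{Approximate squares and blocks}}

Let $E=K(n,m,\SD)\in\SM$ and $\SE=\{j;\ a_j>0\}$, and fix a vacant row
$h$. Each non-vacant row has $a=N/s$ digits. Here $a<n$, because a full
row $j$ would put the segment $[0,1]\times\{j/(m-1)\}$ in $E$. Let $\PP$
be the uniform Bernoulli measure on $\SD^\infty$. Under $\PP$ the digits
$y_i$ are independent and uniformly distributed on $\SE$.

We work with subsets of $\SD^\infty$, and call two of them
\emph{$\delta$-separated} if their images under $\pi$ are at distance at
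least $\delta$. All separation estimates come from the following fact.
Read the first $j$ digits of two base-$\beta$ expansions as integers $z$
and $z'$. Then
\begin{equation}\label{eq:gap}
\begin{gathered}
\text{if an integer lies strictly between $z$ and $z'$,}\\
\text{the two numbers differ by at least $\beta^{-j}$.}
\end{gathered}
\end{equation}
Indeed, the numbers lie in $\beta^{-j}[z,z+1]$ and $\beta^{-j}[z',z'+1]$.

Fix $k\geq1$ and write $\ell=\ell(k)$, so that $\ell\geq k$ and
$n^{-k}\leq m^{-\ell}<mn^{-k}$. A \emph{strip} is a non-empty subset of
$\SD^\infty$ obtained by prescribing $y_1,\dots,y_\ell$. Prescribing in
addition $x_i\in\SD_{y_i}$ for $1\leq i\leq k$ gives an
\emph{approximate square of rank $k$}, or briefly a \emph{square}. The
number of squares is
\begin{equation}\label{eq:Mk}
M_k=a^ks^{\ell(k)}=n_1\cdots n_k.
\end{equation}
Each consists of $a^{\ell-k}$ cylinders of length $\ell$, so each has
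measure $1/M_k$. A square is determined by the integers
\[
u=\sum_{i=1}^kx_in^{k-i},\qquad v=\sum_{i=1}^{\ell}y_im^{\ell-i},
\]
and its image lies in $n^{-k}[u,u+1]\times m^{-\ell}[v,v+1]$.

Since $a<n$, we can fix $r\geq1$ with $ma^r<n^r$. Put $L=mn^r$.

\begin{lemma}\label{lem:block}
For $k\geq r$, the space $\SD^\infty$ splits into pairwise
$n^{-k}$-separated sets, called \emph{blocks}, such that each block $B$
is a union of at most $L$ squares and
$\diam\pi(B)\leq(n^r+m^2)n^{-k}$.
\end{lemma}

\begin{proof}
The integer $v$ never belongs to $h+m\Z$. Consider the strips whose
values of $v$ lie between two given consecutive members of $h+m\Z$.
There are fewer than $m$ of them. On each one, $u$ takes $a^r$ values
modulo $n^r$, as $x_i\in\SD_{y_i}$ for $k-r<i\leq k$. Hence some residue
class modulo $n^r$ is avoided by $u$ on all these strips. Group their
squares into blocks, according to the two consecutive members of this
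class between which $u$ lies.

On a block, $u$ and $v$ are confined to fewer than $n^r$ and $m$
consecutive integers respectively. This gives both upper bounds. The
separation follows from \eqref{eq:gap}.
\end{proof}

\section{\textbf{Even partitions of a metric space}}

In this section $(M_k)$ and $(M_k')$ are arbitrary sequences of positive
integers.

\begin{defi}
A compact metric space $X$ is \emph{of type $(M_k)$} if there are a
Borel probability measure $\mu$ on $X$ and a constant $C\geq1$ with the
following property. For every large $k$, there is a partition $\SP_k$ of
$X$ into $M_k$ sets such that, for all $A\in\SP_k$ and
$A'\in\SP_k\setminus\{A\}$,
\[
\mu(A)=1/M_k,\qquad \diam A\leq Cn^{-k},\qquad
\dist(A,A')\geq C^{-1}n^{-k}.
\]
We call the $\SP_k$ \emph{even partitions}.
\end{defi}

The last condition makes the members of $\SP_k$ closed. No relation
between different scales is assumed. However, if $(\SP_k)$ and
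$(\SP_k')$ are two sequences of even partitions of $X$ with constant
$C$, possibly the same sequence, and if $n^t>C^2$, then
\begin{equation}\label{eq:nest}
\SP'_{k+t}\ \text{ refines }\ \SP_k
\end{equation}
whenever both are defined. The reason is that a set of diameter at most
$Cn^{-k-t}<C^{-1}n^{-k}$ cannot meet two members of $\SP_k$. In
particular, comparing measures, each member of $\SP_k$ is the union of
exactly $M_{k+t}/M_k$ members of $\SP_{k+t}$.

In the next two lemmas, $X$ and $X'$ are of types $(M_k)$ and $(M_k')$,
and primes refer to $X'$.

\begin{lemma}\label{lem:match}
If $M_k=M_k'$ for all multiples $k$ of some integer $p\geq1$, then
$X\sim X'$.
\end{lemma}

\begin{proof}
Take a common constant $C$ exceeding $\diam X$ and $\diam X'$. Let $t$
be a multiple of $p$ so large that $n^t>C^2$ and that $\SP_k,\SP_k'$ are
defined for $k\geq t$. Put $\SP_0=\{X\}$ and $\SP_0'=\{X'\}$. The nested
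sequences $(\SP_{jt})_{j\geq0}$ and $(\SP'_{jt})_{j\geq0}$ have the same
branching numbers, so there are bijections $\SP_{jt}\to\SP'_{jt}$ that
respect inclusion. By compactness, points correspond one-to-one to
decreasing chains of members, and we obtain a bijection $f:X\to X'$.

If $j$ is the last index for which two distinct points $x,y$ share a
member of $\SP_{jt}$, then both $\dist(x,y)$ and $\dist(f(x),f(y))$ lie
in $[C^{-1}n^{-(j+1)t},Cn^{-jt}]$. So $f$ is bi-Lipschitz.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $X\sim X'$ and that $M_k/M_k'$ and $M'_{k+1}/M'_k$ are
bounded. Then, for some integer $t\geq1$, the sequence
$(M_{jt}/M'_{jt})_{j\geq1}$ has only finitely many limit points.
\end{lemma}

\begin{proof}
Transport $\mu'$ and $\SP_k'$ to $X$ by a bi-Lipschitz bijection. Take a
constant $C$ that serves for both sequences of partitions, and $t$ with
$n^t>C^2$. Let $k$ run through the large multiples of $t$, and put
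\[
\rho_k=\max_{A\in\SP_k}\frac{\mu'(A)}{\mu(A)}
=\gamma_k\frac{M_k}{M_k'},
\qquad\text{where }\ \gamma_k=M_k'\max_{A\in\SP_k}\mu'(A).
\]
By \eqref{eq:nest}, each $A\in\SP_k$ is a union of members of
$\SP'_{k+t}$ and lies in one member of $\SP'_{k-t}$. So $\gamma_k$ is a
positive fraction with the bounded integer denominator $M'_{k+t}/M'_k$,
and it is at most the bounded number $M'_k/M'_{k-t}$. Thus $\gamma_k$
ranges over a finite set $\Gamma$, and $\rho_k$ is bounded.

As $\SP_{k+t}$ refines $\SP_k$, we have $\rho_{k+t}\geq\rho_k$. Hence
$\rho_k$ converges to some $\rho$, and every limit point of
$M_k/M_k'=\rho_k/\gamma_k$ equals $\rho/\gamma$ for some
$\gamma\in\Gamma$.
\end{proof}

\section{\textbf{Cyclic cuts and an exchange}}

We return to the notation of Section 2. The squares have the right
measure and size, but their images may touch. We repair this within each
block.

\begin{theorem}\label{thm:even}
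Every $E\in\SM$ is of type $(M_k)$, with $M_k$ given by \eqref{eq:Mk}.
\end{theorem}

\begin{proof}
Let $k\geq r$ be so large that $\ell=\ell(k)>k$, and let $B$ be a block,
consisting of $g\leq L$ squares. It suffices to split $B$ into $g$ sets
of measure $1/M_k$ that are pairwise $\varepsilon n^{-k}$-separated,
where $\varepsilon>0$ depends only on $E$. Indeed, by Lemma
\ref{lem:block} the images of these sets, over all blocks, are then
disjoint and form an even partition of $E$ for $\mu=\PP\circ\pi^{-1}$.

\medskip
\emph{Step 1: vertical cuts.}
Let $Q_0,\dots,Q_{b-1}$ be the squares of $B$ in one strip, with
$u$-values $u_0<\dots<u_{b-1}$. Since $\ell>k$, the digit $y_{k+1}$ is
constant on the strip. Choose $c\in\{0,\dots,n-1\}\setminus\SD_{y_{k+1}}$.
Let $Q_i^-$ and $Q_i^+$ be the parts of $Q_i$ where $x_{k+1}<c$ and
$x_{k+1}>c$; one of them may be empty. The proportion
\[
\PP(Q_i^-)/\PP(Q_i)=\#\{x\in\SD_{y_{k+1}};\ x<c\}/a
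\]
does not depend on $i$. Therefore each of the $b$ sets
\[
Q_{i-1}^+\cup Q_i^-\qquad(\text{indices modulo }b)
\]
has measure $1/M_k$. Read $x_1\dots x_{k+1}$ as an integer in base $n$.
On the set with index $i\neq0$, it lies strictly between $nu_{i-1}+c$
and $nu_i+c$. On the set with index $0$, it is less than $nu_0+c$ or
greater than $nu_{b-1}+c$. By \eqref{eq:gap}, the $b$ sets are pairwise
$n^{-k-1}$-separated.

Doing this in each strip that meets $B$, we split $B$ into sets
$A_0,\dots,A_{g-1}$ of measure $1/M_k$. Each lies in one strip, those in
the same strip are $n^{-k-1}$-separated, and membership of $\omega$ in
$A_i$ depends only on the first $\ell$ letters of $\omega$. If $s=1$,
there is only one strip and we are done.

\medskip
\emph{Step 2: horizontal cuts.}
Let $s\geq2$, and let $e$ be the least integer with $T:=s^e\geq L$. List
the words of $\SE^e$ in lexicographic order as $w_0,\dots,w_{T-1}$. Let
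$W_j^-$ and $W_j^+$ be the parts of
$\{\omega;\ y_{\ell+1}\dots y_{\ell+e}=w_j\}$ where $y_{\ell+e+1}<h$ and
$y_{\ell+e+1}>h$. The \emph{layers}
\[
H_j=W_{j-1}^+\cup W_j^-\qquad(\text{indices modulo }T)
\]
partition $\SD^\infty$. They have measure $1/T$ and depend only on the
letters after the $\ell$-th. By independence,
\begin{equation}\label{eq:cell}
\PP(A_i\cap H_j)=\frac1{TM_k}\qquad\text{for all }i,j.
\end{equation}

Let $R$ be the strip given by a word $w\in\SE^\ell$, and let $j\neq0$.
Then $R\cap H_j$ consists exactly of the sequences for which
$y_1\dots y_{\ell+e+1}$ lies strictly between the words $ww_{j-1}h$ and
$ww_jh$ in lexicographic order. These two words do not occur, since
$h\notin\SE$. So \eqref{eq:gap} shows that, for $j\neq0$,
\begin{equation}\label{eq:layer}
R\cap H_j\text{ is $m^{-e-1}n^{-k}$-separated from its complement in }
\SD^\infty.
\end{equation}

\medskip
\emph{Step 3: the exchange.}
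Only the layer $H_0$ can still cause contact, so we give all of
$B\cap H_0$ to $A_0$ and repay each other $A_i$ with the $i$-th layer of
$A_0$. There are enough layers because $g\leq T$. Explicitly, put
\begin{equation}\label{eq:exchange}
A_i^*=(A_i\setminus H_0)\cup(A_0\cap H_i)\quad(1\leq i<g),
\qquad A_0^*=B\setminus\bigcup_{i=1}^{g-1}A_i^*.
\end{equation}
For example, if $g=3$ and $T=4$, the cells $A_i\cap H_j$ go to the new
sets with the following indices:
\[
\begin{array}{c|cccc}
 &H_0&H_1&H_2&H_3\\ \hline
A_0&0&1&2&0\\
A_1&0&1&1&1\\
A_2&0&2&2&2
\end{array}
\]
The sets $A_i^*$ are unions of cells and partition $B$. By
\eqref{eq:cell}, each has measure $1/M_k$.

Take two points in different sets $A_i^*$. Since $B\cap H_0\subset A_0^*$,
one of them lies in $R\cap H_j$ for some strip $R$ and some $j\neq0$. If
the other lies outside $R\cap H_j$, then \eqref{eq:layer} applies.
Otherwise the two points share a strip and a layer but not a cell. They
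then lie in different sets $A_i$ of one strip, and Step 1 applies. So
$\varepsilon=\min\{n^{-1},m^{-e-1}\}$ works.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{thm:model} and \ref{thm:class}}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:model}}]
Give $(\Omega,d_{1/n})$ the uniform product measure. Its cylinders of
length $k$ form an even partition with $n_1\cdots n_k=M_k$ members. So
$E\sim(\Omega,d_{1/n})$ by Theorem \ref{thm:even} and Lemma
\ref{lem:match}.

Let $\sigma=p/q$. The cylinders of length $\lfloor k/p\rfloor$ show in
the same way that $(\{0,\dots,N^*-1\}^\infty,d_{1/n^p})$ is of type
$((N^*)^{\lfloor k/p\rfloor})$. Since $M_{jp}=(a^ps^q)^j=(N^*)^j$, Lemma
\ref{lem:match} applies again.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:class}}]
Let $a',s',M_k'$ be the quantities attached to $F$. By Theorem
\ref{thm:even}, $E$ and $F$ are of types $(M_k)$ and $(M_k')$. The
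dimension formula reads $n^{\dim_HE}=as^{1/\sigma}$. Hence, writing
$\{\cdot\}$ for the fractional part,
\begin{equation}\label{eq:ratio}
\dim_HE=\dim_HF\quad\Longrightarrow\quad
M_k/M_k'=(s'/s)^{\{k/\sigma\}}\ \text{ for all }k.
\end{equation}

(i) Bi-Lipschitz maps preserve Hausdorff dimension. Conversely, if the
dimensions agree and $\sigma=p/q$, then \eqref{eq:ratio} gives
$M_k=M_k'$ for all multiples $k$ of $p$. So $E\sim F$ by Lemma
\ref{lem:match}.

(ii) The distribution sequences agree up to order if and only if
$(a,s)=(a',s')$. In that case $M_k=M_k'$ for all $k$, and $E\sim F$ by
Lemma \ref{lem:match}.

Conversely, let $E\sim F$. The dimensions agree, so $M_k/M_k'$ is
bounded by \eqref{eq:ratio}. Also $M'_{k+1}/M'_k\leq a'(s')^{1+1/\sigma}$.
By Lemma \ref{lem:rigid}, there is $t\geq1$ for which the sequence
$(s'/s)^{\{jt/\sigma\}}$, $j\geq1$, has finitely many limit points. But
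$t/\sigma$ is irrational, so the exponents are dense in $[0,1]$. This
forces $s=s'$, and equality of the dimensions then gives $a=a'$.
\end{proof}

\section{\textbf{The symbolic space}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:symbol}}]
In the metric $\lambda$, a square of rank $k$ has diameter at most
$m^{-\ell(k)}<mn^{-k}$, and different squares are at distance at least
$n^{-k}$. Each has $\PP$-measure $1/M_k$. Thus the squares themselves
form even partitions, and $(\SD^\infty,\lambda)$ is of type $(M_k)$.
Theorem \ref{thm:even} and Lemma \ref{lem:match} finish the proof.
\end{proof}

\end{document}
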